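\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mc}{\operatorname{maxcut}}
\DeclareMathOperator*{\E}{\mathbf{E}}
\renewcommand{\Pr}{\operatorname*{\mathbf{Pr}}}

\title{A Short Proof of the Multi-Pass Streaming Lower Bound\\ for Approximating Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fei, Minzer and Wang proved that a $k$-pass streaming algorithm needs $\Omega_\eps(n^{1/3}/k)$ space to approximate Max-Cut within a factor of $1/2+\eps$. Their argument rewrites a communication protocol as a ``global'' protocol, shows that the new protocol rarely exposes a cycle, and bounds its discrepancy using global hypercontractivity.

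We give a short proof that needs none of these three steps. It compares a random bipartite graph with a disjoint union of two random graphs. Up to small errors, every combinatorial rectangle is at least as likely under the second distribution as under the first, and this one-sided inequality implies the theorem. The only Fourier-analytic tool is the classical hypercontractive inequality on the Boolean cube. The proof applies to simple graphs of bounded degree. It also recovers the lower bound for the Distributional Implicit Hidden Partition (DIHP) problem, with a slightly better dependence on the number of players.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A streaming algorithm for a constraint satisfaction problem (CSP) reads the constraints one at a time, in an order chosen by an adversary, and estimates how many of them can be satisfied together. Only its memory is restricted. The basic example is Max-Cut. Here the stream lists the edges of an $n$-vertex graph $G$, and a $\rho$-approximation algorithm must, with probability at least $2/3$, output a number between $\rho\cdot\mc(G)$ and $\mc(G)$.

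Half the number of edges is always a $1/2$-approximation, and it can be computed in logarithmic space. For algorithms that read the stream once, Kapralov, Khanna and Sudan~\cite{KKS15} showed that the ratio $1/2+\eps$ costs $\Omega_\eps(\sqrt n)$ space, and Kapralov and Krachun~\cite{KK19} raised this to $\Omega_\eps(n)$.

\subsection{Multi-pass Streaming Algorithms}
Lower bounds against several passes came later. The works~\cite{AKSY20,AN21} treat approximation ratios close to $1$, and~\cite{CKP+23} treats a related problem of finding cycles. Fei, Minzer and Wang~\cite{FMW25} were the first to rule out every ratio above $1/2$, by showing that $k$ passes require $\Omega_\eps(n^{1/3}/k)$ space.

The same authors extended their result to all CSPs~\cite{FMW26a}, and then improved the bound to $\Omega_\eps(\sqrt n/k)$~\cite{FMW26b}. For distinguishing bipartite graphs from graphs that are far from bipartite, the improved bound is tight up to polylogarithmic factors~\cite{GR99,FR26}. All three lower bound proofs transform the given communication protocol into a structured one, and then follow the edges that it exposes in order to show that they seldom close a cycle.

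\subsection{Main Result}
We give a new proof of the main theorem of~\cite{FMW25}.

\begin{theorem}\label{thm:stream}
Let $\eps>0$ and $k\in\mathbb N$. A randomized streaming algorithm that makes $k$ passes and $(1/2+\eps)$-approximates Max-Cut on $n$-vertex graphs must use $\Omega_\eps(n^{1/3}/k)$ bits of space. This holds even if the inputs are simple graphs of maximum degree $O(\eps^{-3})$.
\end{theorem}

\paragraph{Maximum Directed Cut:} replacing each edge by two opposite arcs preserves the value of every cut. Hence the same bound holds for Maximum Directed Cut, as in~\cite{FMW25}.

\paragraph{Proof technique:} we prove one inequality about one rectangle at a time, and never look inside the protocol. The table shows what takes the place of each main step of~\cite{FMW25}.
\begin{center}
\begin{tabular}{p{0.44\textwidth}|p{0.44\textwidth}}
In~\cite{FMW25} & In this paper\\ \hline
Global protocols and a potential function & One greedy partition of a set (Lemma~\ref{lem:decomp})\\[2pt]
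Exposed edges rarely contain a cycle & Cycles are allowed (Section~\ref{sec:spread-proof})\\[2pt]
Fourier decay on subspaces, unrefinements, and $K$-norm bounds & Induction on the players (Section~\ref{sec:spread-proof})\\[2pt]
A global level-$d$ inequality for labeled matchings, derived from~\cite{KLM23} & Cauchy--Schwarz and Bonami's inequality (Section~\ref{sec:mixing})
\end{tabular}
\end{center}
The only results we quote are Bonami's inequality and the Azuma--Hoeffding inequality. We do not recover the exponent $1/2$ of~\cite{FMW26b}.

\subsection{Streaming Lower Bounds via Communication Complexity}
We use the number-in-hand model, in which $K$ players with private inputs write on a shared blackboard. The cost of a protocol is the worst-case total number of bits written, and the last bit is the output. A deterministic protocol of cost $C$ partitions the inputs into at most $2^C$ \emph{rectangles} $A^{(1)}\times\dots\times A^{(K)}$, and its output is constant on each of them.

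A matching is viewed as a set of pairs from $[n]$. For $x\in\{\pm1\}^n$ and a pair $e=\{u,v\}$ we write $x_e=x_ux_v$. We need just one property of random matchings.

\begin{definition}
A random matching $M$ is \emph{$(m,p)$-diffuse} if it always has $m$ edges, and $\Pr[e\in M\mid H\subseteq M]\le p$ whenever $e\notin H$ and $\Pr[H\subseteq M]>0$.
\end{definition}

By the chain rule, such a matching satisfies
\begin{equation}\label{eq:diffuse}
\Pr[F\subseteq M\mid H\subseteq M]\le p^{|F\setminus H|}\qquad\text{for every set of pairs }F.
\end{equation}
A uniform $m$-edge matching on $[n]$ is diffuse with $p=m/\binom{n-2m}{2}$. A uniform $m$-edge matching between two disjoint sets of size $w$ is diffuse with $p=m/(w-m)^2$. Indeed, in both cases, given $H\subseteq M$, all allowed pairs of vertices not covered by $H$ are equally likely to be edges.

\begin{definition}\label{def:game}
Let $M^{(1)},\dots,M^{(K)}$ be independent $(m,p)$-diffuse matchings, possibly with different distributions. A \emph{sign pattern} $\theta$ specifies a sign $\theta^{(i)}_e\in\{\pm1\}$ for each player $i$ and each pair $e$. To sample from $\calD_\theta$, draw the matchings and an independent uniform $x\in\{\pm1\}^n$, and give player $i$ only the set
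\[
G^{(i)}=\bigl\{e\in M^{(i)}:x_e=\theta^{(i)}_e\bigr\}.
\]
We write $\calD_+$ when all signs are $+1$, and $\calD_-$ when all signs are $-1$.
\end{definition}

Under $\calD_-$ every edge crosses the partition $x$, so the union of the inputs is bipartite. Under $\calD_+$ no edge crosses it. The union then consists of two disjoint random graphs, and for suitable matchings no cut contains much more than half of its edges. Our communication bound says that these cases are hard to tell apart.

\begin{theorem}\label{thm:comm}
In the setting of Definition~\ref{def:game}, let $T$ be an integer and suppose that
\begin{equation}\label{eq:params}
mp\le\tfrac1{128},\qquad T\ge5,\qquad pK^5T^3\le10^{-9}.
\end{equation}
Then for every sign pattern $\theta$ and every randomized protocol $\Pi$ of cost $C$,
\[
\Bigl|\Pr_{\calD_\theta}[\Pi=1]-\Pr_{\calD_+}[\Pi=1]\Bigr|\le 0.01+K2^{C-T}.
\]
\end{theorem}

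In our applications $p=O(1/n)$, so $T$ can be of order $n^{1/3}$. Theorem~\ref{thm:stream} follows from the case of $\calD_-$ by a standard reduction, given in Appendix~\ref{app:stream}.

\paragraph{Lower bounds for DIHP:} the proof in~\cite{FMW25} goes through the problem $\mathsf{DIHP}(n,\alpha,K)$, a variant of a problem from~\cite{KK19}. Each of $K$ players privately receives an independent uniform matching with $\alpha n$ edges, and a sign on each of its edges. In the yes case the sign of $e$ is $x_e$, for one uniform $x\in\{\pm1\}^n$ common to all players. In the no case the signs are independent and uniform. The \emph{advantage} of a protocol is the absolute difference between its acceptance probabilities in the two cases.

We do not need this problem for Theorem~\ref{thm:stream}. However, applying Theorem~\ref{thm:comm} to random sign patterns gives the following result; see Appendix~\ref{app:dihp}.

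\begin{theorem}\label{thm:dihp}
Fix $\alpha\in(0,1/400]$. If $n$ is large and $K\le n^{1/6}$, then a protocol for $\mathsf{DIHP}(n,\alpha,K)$ whose advantage is at least $0.1$ has cost $\Omega(n^{1/3}K^{-5/3})$.
\end{theorem}

This implies the bound $\Omega(n^{1/3}K^{-2})$ of~\cite{FMW25}, which is trivial for $K>n^{1/6}$.

\subsection{Proof Overview}
\subsubsection{The Corruption Method via a Dominating Distribution}
\paragraph{The obstacle:} the usual no distribution gives the players independent inputs. Consider the rectangle in which each edge of a fixed short cycle is held by a different player. Passing from independent inputs to $\calD_-$ multiplies its measure by $0$ if the cycle is odd, and by $2$ if it is even. Thus large rectangles can be biased in either direction, which is why~\cite{FMW25} must show that protocols rarely reach such rectangles.

\paragraph{A distribution with more cycles:} under $\calD_+$ the factor is $2$ for every cycle. More generally, requiring the players to hold certain edges imposes equations $x_e=\theta^{(i)}_e$ on $x$. These are linear equations over $\mathbb F_2$, and a linear system has the most solutions when it is homogeneous. So $\calD_+$ dominates every $\calD_\theta$ on rectangles of this kind, whatever cycles they contain. We extend this domination, with small errors, to all rectangles. Summing over the accepting rectangles and over the rejecting rectangles then gives both sides of Theorem~\ref{thm:comm}.

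\subsubsection{Applying Classical Hypercontractivity}
We cut each side of a rectangle into \emph{spread} families, in which a few edges are fixed and no other set of edges is unusually popular. As a function of $x$, the likelihood of such a family is the indicator of a linear system times a factor $h(x)$. We show that $h$ has average close to $1$ against every density $\varphi\le2^L$, where $L=2KT$. This lets us remove the factors $h$ one player at a time.

To bound the average, we condition on the player's underlying matching. The bits that record which of its edges survive then range over an ordinary Boolean cube. Cauchy--Schwarz separates the Fourier weight of these bits from that of $\varphi$, and classical hypercontractivity bounds both. The terms involving one edge contribute $O(\sqrt{L\cdot pL^2})$, which explains the exponent $1/3$.

\paragraph{Sources of the ideas:} the closest earlier work is~\cite{FMW25}. From it we take the partition into pseudorandom families of matchings, and the expression of a rectangle's measure as an average over $x$ of a product of likelihoods. Such partitions go back to~\cite{GLMWZ16,KMR17,GPW17}, and the first two of these works use them to approximate rectangles by nonnegative juntas, much as we do. Our notion of spreadness is that of~\cite{ALWZ21}. One-sided rectangle bounds are the corruption method~\cite{Yao83,Raz92}. Pairing the Fourier weight of a density with the probability that a vertex set is a union of matching edges is the argument of~\cite{GKKRW07,KKS15}, and~\cite{KK19} applies hypercontractivity to the labels of a fixed matching. Disjoint unions of random graphs appear in the lower bound for testing expansion~\cite{GR02}. To our knowledge, what is new here is the use of $\calD_+$ as a dominating distribution, and the observation that the classical inequality suffices even though the matchings are private.

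\section{Reducing Protocols to Spread Rectangles}\label{sec:reduce}
In this section we prove Theorem~\ref{thm:comm}, assuming an inequality for spread rectangles. Throughout Sections~\ref{sec:reduce}--\ref{sec:mixing} the parameters satisfy~\eqref{eq:params}.

\subsection{Spread Families}
Consider one player, with matching $M$. Let $G$ be obtained by keeping each edge of $M$ independently with probability $1/2$, and let $\mu$ be the distribution of $G$. The edges of $M$ are disjoint, so for uniform $x$ the signs $(x_e)_{e\in M}$ are independent and uniform. Hence \emph{the player's input has distribution $\mu$ under every $\calD_\theta$}. We write $\mu^{(i)}$ when the player has to be named.

\begin{definition}\label{def:spread}
A family $A$ of matchings with $\mu(A)>0$ is \emph{spread with core $H$} if:
\begin{enumerate}
\item every member of $A$ contains $H$, and $|H|\le T$;
\item $\mu(A)\ge2^{-T}\Pr[H\subseteq G]$;
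\item $\Pr[F\subseteq G\mid G\in A]\le p^{|F|}$ for every set of pairs $F$ disjoint from $H$.
\end{enumerate}
A rectangle $A^{(1)}\times\dots\times A^{(K)}$ is \emph{spread} if each $A^{(i)}$ is spread with respect to $\mu^{(i)}$.
\end{definition}

\subsection{The Decomposition Lemma}
\begin{lemma}\label{lem:decomp}
Every family $A$ of matchings can be partitioned into spread families and a remainder of $\mu$-measure at most $2^{-T}$.
\end{lemma}
\begin{proof}
It suffices to find a spread subfamily whenever $\mu(A)>2^{-T}$, since we may remove it and repeat. Write $A_H$ for the family of members of $A$ that contain $H$. Choose a largest set $H$ with $\mu(A_H)\ge p^{|H|}\mu(A)$; the empty set is a candidate. By~\eqref{eq:diffuse} we have $\Pr[H\subseteq G]\le(p/2)^{|H|}$, so
\[
\Pr[H\subseteq G]\ \ge\ \mu(A_H)\ \ge\ 2^{|H|-T}\Pr[H\subseteq G].
\]
Since $\mu(A_H)>0$, this gives the first two conditions for $A_H$. If $F$ is nonempty and disjoint from $H$, then the maximality of $H$ gives $\mu(A_{H\cup F})<p^{|H|+|F|}\mu(A)\le p^{|F|}\mu(A_H)$, which is the third.
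\end{proof}

\subsection{From Rectangles to Protocols}
\begin{lemma}[Domination]\label{lem:dom}
For every spread rectangle $R$ and every sign pattern $\theta$, we have $\calD_+(R)\ge0.99\,\calD_\theta(R)$.
\end{lemma}
The proof appears in Section~\ref{sec:dom}. We first deduce the communication bound.

\begin{proof}[Proof of Theorem~\ref{thm:comm}]
Let $R$ be any rectangle, and apply Lemma~\ref{lem:decomp} to each of its sides. Under $\calD_\theta$, the probability that some player's input lies in that player's remainder is at most $K2^{-T}$. The rest of $R$ is a disjoint union of spread rectangles, so Lemma~\ref{lem:dom} gives
\begin{equation}\label{eq:rect}
\calD_+(R)\ge0.99\,\calD_\theta(R)-K2^{-T}.
\end{equation}
By averaging over its coins, we may assume that $\Pi$ is deterministic. For $b\in\{0,1\}$, summing~\eqref{eq:rect} over the at most $2^C$ rectangles of $\Pi$ with output $b$ yields
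\[
\Pr_{\calD_+}[\Pi=b]\ge\Pr_{\calD_\theta}[\Pi=b]-0.01-K2^{C-T}.
\]
The cases $b=0$ and $b=1$ together prove the theorem.
\end{proof}

\section{Comparing the Measures of Spread Rectangles}\label{sec:dom}
In this section we prove Lemma~\ref{lem:dom}, assuming a statement about a single player.

\subsection{The Likelihood of a Spread Family}
A \emph{density} on a Boolean cube is a nonnegative function whose average is $1$. Set
\[
L=2KT\qquad\text{and}\qquad\delta=\frac1{200K}.
\]

\begin{lemma}[Mixing]\label{lem:mix}
Let $A$ be spread with core $H$, and fix a sign $\theta_e$ for each pair $e$. There is a function $h\colon\{\pm1\}^n\to[0,2^T]$ such that, for every $x$,
\begin{equation}\label{eq:factor}
\Pr_M\bigl[\{e\in M:x_e=\theta_e\}\in A\bigr]=\mu(A)\cdot h(x)\cdot\prod_{e\in H}(1+\theta_ex_e),
\end{equation}
and such that $\bigl|\E_x[\varphi(x)h(x)]-1\bigr|\le\delta$ for every density $\varphi\le2^L$ on $\{\pm1\}^n$.
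\end{lemma}
The proof appears in Section~\ref{sec:mixing}.

\subsection{Proof of Lemma~\ref{lem:dom}}\label{sec:spread-proof}
Let $R=A^{(1)}\times\dots\times A^{(K)}$, where $A^{(i)}$ has core $H^{(i)}$, and let $h_i$ be the function that Lemma~\ref{lem:mix} provides for player $i$ and the signs $\theta^{(i)}$. Given $x$ the inputs are independent, so
\[
\calD_\theta(R)=P\cdot\E_x[c_\theta h_1\cdots h_K],\quad\text{where}\quad
P=\prod_{i=1}^K\mu^{(i)}(A^{(i)})\quad\text{and}\quad
c_\theta(x)=\prod_{i=1}^K\prod_{e\in H^{(i)}}\bigl(1+\theta^{(i)}_ex_e\bigr).
\]

\paragraph{The cores:} put $\ell=\sum_i|H^{(i)}|\le KT$. The function $c_\theta$ is $2^\ell$ times the indicator of the solution set of the $\ell$ equations $x_e=\theta^{(i)}_e$. When all signs are $+1$, the solutions form a subgroup of $\{\pm1\}^n$ of index at most $2^\ell$, so $Z:=\E[c_+]\ge1$. For general $\theta$, the solution set is empty or is a coset of this subgroup. In the first case $\calD_\theta(R)=0$ and we are done. We may therefore assume that $\E[c_\theta]=Z$.

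\paragraph{The remaining factors:} let $Z_j=\E[c_\theta h_1\cdots h_j]$, so that $Z_0=Z$. We show by induction on $j\in[K]$ that $|Z_j/Z_{j-1}-1|\le\delta$. The earlier steps give $Z_{j-1}\ge(1-\delta)^KZ\ge1/2$. Hence $\varphi=c_\theta h_1\cdots h_{j-1}/Z_{j-1}$ is a density with
\[
\varphi\le2\cdot2^{KT}\cdot2^{(K-1)T}\le2^L.
\]
As $Z_j/Z_{j-1}=\E[\varphi h_j]$, Lemma~\ref{lem:mix} completes the step. We conclude that
\[
(1-\delta)^KPZ\le\calD_\theta(R)\le(1+\delta)^KPZ.
\]
The same bounds hold for $\calD_+(R)$, with the same $P$ and $Z$. Therefore $\calD_+(R)/\calD_\theta(R)\ge(1-2\delta)^K\ge1-2K\delta=0.99$.\qed

\section{Mixing via Classical Hypercontractivity}\label{sec:mixing}
It remains to prove Lemma~\ref{lem:mix}.

\subsection{The Level-$d$ Inequality}
For a function $g\colon\{\pm1\}^U\to\mathbb R$ and a set $S\subseteq U$, let $\widehat g(S)=\E_z[g(z)\prod_{u\in S}z_u]$.

\begin{theorem}[Bonami~\cite{Bon70}; see {\cite[Chapter 9]{OD14}}]
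For every $g\colon\{\pm1\}^U\to\mathbb R$ and $t\in(0,1]$,
\[
\sum_{S\subseteq U}t^{|S|}\,\widehat g(S)^2\le\bigl(\E|g|^{1+t}\bigr)^{2/(1+t)}.
\]
\end{theorem}

A density $g\le B$ has $\E[g^{1+t}]\le B^t$. Consequently, for every $d$,
\begin{equation}\label{eq:level}
\sum_{|S|=d}\widehat g(S)^2\le t^{-d}B^{\kappa},\qquad\text{where }\kappa=\frac{2t}{1+t}\le\min\{1,2t\}.
\end{equation}

\subsection{Proof of Lemma~\ref{lem:mix}}
\paragraph{Defining $h$:} let $N$ be distributed as $M\setminus H$ conditioned on $H\subseteq M$. For $\sigma\in\{\pm1\}^N$ define
\[
f_N(\sigma)=\one\bigl\{H\cup\{e\in N:\sigma_e=1\}\in A\bigr\},\qquad a_N=\E_\sigma[f_N(\sigma)],\qquad a=\E_N[a_N].
\]
Every member of $A$ contains $H$, so $\mu(A)=2^{-|H|}\Pr[H\subseteq M]\cdot a=\Pr[H\subseteq G]\cdot a$. In particular $a\ge2^{-T}$, by the second condition of spreadness. For the same reason, the left side of~\eqref{eq:factor} equals
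\[
\Pr[H\subseteq M]\cdot\one\{x_e=\theta_e\text{ for all }e\in H\}\cdot\E_N\bigl[f_N\bigl((\theta_ex_e)_{e\in N}\bigr)\bigr].
\]
Thus~\eqref{eq:factor} holds for the function $h(x)=a^{-1}\E_N[f_N((\theta_ex_e)_{e\in N})]$, which takes values in $[0,2^T]$.

Let $\nu$ be the distribution of $N$ reweighted by $a_N/a$. By Bayes' rule, $\nu$ is the distribution of $M\setminus H$ conditioned on $G\in A$. For $N$ in its support, $\psi_N=f_N/a_N$ is a density bounded by $1/a_N$, and we have
\begin{equation}\label{eq:h}
h(x)=\E_{N\sim\nu}\bigl[\psi_N\bigl((\theta_ex_e)_{e\in N}\bigr)\bigr],\qquad\E_{N\sim\nu}[1/a_N]\le1/a\le2^L.
\end{equation}

The next claim is the only place where the third condition of spreadness is used.

\begin{claim}\label{claim:spread}
For every set of pairs $J$, we have $\Pr_{N\sim\nu}[J\subseteq N]\le(2p)^{|J|}$.
\end{claim}
\begin{proof}
We may assume that $J$ is disjoint from $H$. Given $M$, each of its subsets equals $G$ with probability $2^{-m}$. So conditioning on $G=G_0$ has the same effect on $M$ as conditioning on $G_0\subseteq M$, and~\eqref{eq:diffuse} gives $\Pr[J\subseteq M\mid G=G_0]\le p^{|J\setminus G_0|}$. Splitting according to $F=J\cap G$, we get
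\[
\Pr[J\subseteq M\mid G\in A]\le\sum_{F\subseteq J}p^{|J\setminus F|}\Pr[F\subseteq G\mid G\in A]\le(2p)^{|J|}.\qedhere
\]
\end{proof}

\paragraph{Expanding by levels:} fix a density $\varphi\le2^L$. For a matching $J$, write $V(J)$ for its vertex set and $\theta_J=\prod_{e\in J}\theta_e$. Note that $\prod_{e\in J}x_e=\prod_{v\in V(J)}x_v$. Substituting the Fourier expansion of $\psi_N$ into~\eqref{eq:h} gives
\[
\E_x[\varphi h]=1+\sum_{d=1}^m\Delta_d,\qquad\text{where}\qquad
\Delta_d=\E_{N\sim\nu}\sum_{J\subseteq N,\ |J|=d}\theta_J\,\widehat{\psi_N}(J)\,\widehat\varphi(V(J)).
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Delta_d^2\le\Biggl(\E_{N\sim\nu}\sum_{J\subseteq N,\ |J|=d}\widehat{\psi_N}(J)^2\Biggr)\Biggl(\E_{N\sim\nu}\sum_{J\subseteq N,\ |J|=d}\widehat\varphi(V(J))^2\Biggr).
\end{equation}
Take $t=\min\{1,d/L\}$, so that $2^{L\kappa}\le4^{Lt}\le4^d$. By~\eqref{eq:level}, Jensen's inequality and~\eqref{eq:h}, the first factor in~\eqref{eq:cs} is at most
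\[
t^{-d}\E_{N\sim\nu}\bigl[a_N^{-\kappa}\bigr]\le t^{-d}\,2^{L\kappa}\le(4/t)^d.
\]
A set of $2d$ vertices has $1\cdot3\cdots(2d-1)\le d^d$ perfect matchings, by the AM--GM inequality. So by Claim~\ref{claim:spread} and~\eqref{eq:level}, the second factor is at most
\[
(2pd)^d\sum_{|S|=2d}\widehat\varphi(S)^2\le(2pd)^d\,t^{-2d}\,2^{L\kappa}\le(8pd/t^2)^d.
\]
Multiplying the two bounds, we obtain $\Delta_d^2\le(32pd/t^3)^d$.

\paragraph{Summing the levels:} if $d\le L$ then $d/t^3=L^3/d^2\le L^3$, and so $|\Delta_d|\le\lambda^d$, where by~\eqref{eq:params}
\[
\lambda=\sqrt{32pL^3}=\frac{16\sqrt{pK^5T^3}}{K}\le\frac1{1000K}.
\]
If $L<d\le m$ then $t=1$, and so $|\Delta_d|\le(32pm)^{d/2}\le2^{-d}$. Since $L\ge10K$, it follows that
\[
\bigl|\E_x[\varphi h]-1\bigr|\le2\lambda+2^{-L}\le\frac3{1000K}\le\delta.\tag*{\qed}
\]

\begin{thebibliography}{GLMWZ16}
\small
\bibitem[AKSY20]{AKSY20} S.~Assadi, G.~Kol, R.~R. Saxena, and H.~Yu. Multi-pass graph streaming lower bounds for cycle counting, MAX-CUT, matching size, and other problems. In \emph{FOCS}, 2020.
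\bibitem[ALWZ21]{ALWZ21} R.~Alweiss, S.~Lovett, K.~Wu, and J.~Zhang. Improved bounds for the sunflower lemma. \emph{Annals of Mathematics}, 194(3), 2021.
\bibitem[AN21]{AN21} S.~Assadi and Vishvajeet N. Graph streaming lower bounds for parameter estimation and property testing via a streaming XOR lemma. In \emph{STOC}, 2021.
\bibitem[Bon70]{Bon70} A.~Bonami. \'Etude des coefficients de Fourier des fonctions de $L^p(G)$. \emph{Annales de l'Institut Fourier}, 20(2), 1970.
\bibitem[CKP+23]{CKP+23} L.~Chen, G.~Kol, D.~Paramonov, R.~R. Saxena, Z.~Song, and H.~Yu. Towards multi-pass streaming lower bounds for optimal approximation of Max-Cut. In \emph{SODA}, 2023.
\bibitem[FMW25]{FMW25} Y.~Fei, D.~Minzer, and S.~Wang. Multi-pass streaming lower bounds for approximating Max-Cut. In \emph{FOCS}, 2025. arXiv:2503.23404.
\bibitem[FMW26a]{FMW26a} Y.~Fei, D.~Minzer, and S.~Wang. A dichotomy theorem for multi-pass streaming CSPs. In \emph{STOC}, 2026. arXiv:2509.11399.
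\bibitem[FMW26b]{FMW26b} Y.~Fei, D.~Minzer, and S.~Wang. Near-optimal space lower bounds for streaming CSPs. arXiv:2604.01400, 2026.
\bibitem[FR26]{FR26} Y.~Fei and R.~Rubinfeld. Testing bipartiteness in logarithmic rounds. arXiv:2606.13583, 2026.
\bibitem[GKKRW07]{GKKRW07} D.~Gavinsky, J.~Kempe, I.~Kerenidis, R.~Raz, and R.~de Wolf. Exponential separations for one-way quantum communication complexity, with applications to cryptography. In \emph{STOC}, 2007.
\bibitem[GLMWZ16]{GLMWZ16} M.~G\"o\"os, S.~Lovett, R.~Meka, T.~Watson, and D.~Zuckerman. Rectangles are nonnegative juntas. \emph{SIAM Journal on Computing}, 45(5), 2016.
\bibitem[GPW17]{GPW17} M.~G\"o\"os, T.~Pitassi, and T.~Watson. Query-to-communication lifting for BPP. In \emph{FOCS}, 2017.
\bibitem[GR99]{GR99} O.~Goldreich and D.~Ron. A sublinear bipartiteness tester for bounded degree graphs. \emph{Combinatorica}, 19(3), 1999.
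\bibitem[GR02]{GR02} O.~Goldreich and D.~Ron. Property testing in bounded degree graphs. \emph{Algorithmica}, 32(2), 2002.
\bibitem[KK19]{KK19} M.~Kapralov and D.~Krachun. An optimal space lower bound for approximating MAX-CUT. In \emph{STOC}, 2019.
\bibitem[KKS15]{KKS15} M.~Kapralov, S.~Khanna, and M.~Sudan. Streaming lower bounds for approximating MAX-CUT. In \emph{SODA}, 2015.
\bibitem[KLM23]{KLM23} N.~Keller, N.~Lifshitz, and O.~Marcus. Sharp hypercontractivity for global functions. arXiv:2307.01356, 2023.
\bibitem[KMR17]{KMR17} P.~K. Kothari, R.~Meka, and P.~Raghavendra. Approximating rectangles by juntas and weakly-exponential lower bounds for LP relaxations of CSPs. In \emph{STOC}, 2017.
\bibitem[O'D14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem[Raz92]{Raz92} A.~A. Razborov. On the distributional complexity of disjointness. \emph{Theoretical Computer Science}, 106(2), 1992.
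\bibitem[Yao83]{Yao83} A.~C. Yao. Lower bounds by probabilistic arguments. In \emph{FOCS}, 1983.
\end{thebibliography}

\appendix
\section{Theorem~\ref{thm:comm} Implies Theorem~\ref{thm:stream}}\label{app:stream}
The reduction is of the kind used in~\cite{KKS15,KK19,FMW25}. We give different players disjoint sets of possible edges, so that the resulting graph is simple.

Fix $\eps\in(0,1/2]$ and let $n\to\infty$. Put $\eta=\eps/2$, $\beta=\eta/16$ and $r=\lceil256/\eta^3\rceil+1$. Take disjoint sets $V_1,\dots,V_r\subseteq[n]$ of size $w=\lfloor n/r\rfloor$. There are $K=\binom r2$ players, one for each pair $a<b$. The matching of that player is a uniform matching with $m=\lfloor\beta w\rfloor$ edges between $V_a$ and $V_b$.

These matchings are diffuse with $p=m/(w-m)^2=O_\eps(1/n)$, and $mp\le(\beta/(1-\beta))^2\le1/128$. So~\eqref{eq:params} holds for some $T=\Omega_\eps(n^{1/3})$. Their union $M$ is a simple graph with $W=Km$ edges and maximum degree less than $r$.

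\begin{lemma}\label{lem:cut}
With probability $1-o(1)$, every $y\in\{\pm1\}^n$ satisfies $\sum_{e\in M}y_e\ge-\eta W$.
\end{lemma}
\begin{proof}
Fix $y$, and let $\bar y_a$ be its average on $V_a$. Generate each matching edge by edge, each time joining uniformly chosen vertices of $V_a$ and $V_b$ that this matching has not yet covered. At most a $\beta$ fraction of either set is covered, so the new edge $e$ is within total variation distance $2\beta$ of a uniform element of $V_a\times V_b$. Hence the conditional mean of $y_e$ is at least $\bar y_a\bar y_b-4\beta$. Since $2\sum_{a<b}\bar y_a\bar y_b=(\sum_a\bar y_a)^2-\sum_a\bar y_a^2\ge-r$, the $W$ conditional means add up to at least
\[
-\frac{mr}2-4\beta W=-\Bigl(\frac1{r-1}+4\beta\Bigr)W\ge-\frac{\eta W}2.
\]
The Azuma--Hoeffding inequality says that a sum of $W$ successively revealed variables in $[-1,1]$ falls $u$ or more below the sum of their conditional means with probability at most $e^{-u^2/(2W)}$. So $y$ violates the lemma with probability at most $e^{-\eta^2W/8}$. Finally,
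\[
W=(1-o(1))\,\beta(r-1)n/2\ge(1-o(1))\,8n/\eta^2,
\]
so this probability is at most $e^{-(1-o(1))n}$. A union bound over the $2^n$ vectors $y$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Let $G$ be the union of the players' inputs. The size of each input is binomial with parameters $m$ and $1/2$. Thus, under both $\calD_-$ and $\calD_+$, we have $|G|=(1/2\pm o(1))W$ with probability $1-o(1)$.

Under $\calD_-$ we have $\mc(G)=|G|$. Under $\calD_+$, when the event of Lemma~\ref{lem:cut} holds, the number of edges of $G$ cut by any $y$ is
\[
\sum_{e\in M}\frac{1+x_e}2\cdot\frac{1-y_e}2=\frac{|G|}2-\frac14\sum_{e\in M}y_e-\frac14\sum_{e\in M}(xy)_e\le\frac{|G|}2+\frac{\eta W}2,
\]
where $xy$ is the coordinatewise product. Therefore, with probability at least $2/3-o(1)$, a $(1/2+\eps)$-approximation algorithm outputs at least $(1/4+\eps/2-o(1))W$ under $\calD_-$, and at most $(1/4+\eps/4+o(1))W$ under $\calD_+$.

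Suppose that the algorithm makes $k$ passes and uses $s$ bits of space. In each pass the players, in turn, feed their edges to it and write its memory state on the blackboard. They accept if its output exceeds $(1/4+\eps/3)W$. This protocol has cost $C\le kKs+1$, and its acceptance probabilities under $\calD_-$ and $\calD_+$ differ by at least $1/3-o(1)$. Theorem~\ref{thm:comm} forces $C\ge T-\log_2K-2$, and hence $s=\Omega_\eps(n^{1/3}/k)$.
\end{proof}

\section{Theorem~\ref{thm:comm} Implies Theorem~\ref{thm:dihp}}\label{app:dihp}
\begin{proof}[Proof of Theorem~\ref{thm:dihp}]
Let each $M^{(i)}$ be a uniform matching on $[n]$ with $m=3\alpha n$ edges. For large $n$ these matchings are diffuse with $p=1/n$, and~\eqref{eq:params} holds with $T=\lfloor10^{-3}n^{1/3}K^{-5/3}\rfloor$.

Let $\Pi$ be a protocol of cost $C$ for $\mathsf{DIHP}(n,\alpha,K)$. For a sign pattern $\tau$, define a protocol $\Pi_\tau$ as follows. Player $i$ picks a uniformly random set of $\alpha n$ edges of $G^{(i)}$ and gives each picked edge $e$ the sign $\tau^{(i)}_e$. A player with too few edges uses an arbitrary fixed input instead. The players then run $\Pi$. Let $q(\theta,\tau)$ be the probability that $\Pi_\tau$ accepts under $\calD_\theta$. Comparing both $\calD_\theta$ and $\calD_\tau$ with $\calD_+$ by Theorem~\ref{thm:comm}, we get
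\begin{equation}\label{eq:q}
|q(\theta,\theta)-q(\theta,\tau)|\ \text{ averaged as below is controlled by }\ |q(\tau,\tau)-q(\theta,\tau)|\le0.02+2K2^{C-T}
\end{equation}
in the following sense: the inequality on the right holds for all $\theta$ and $\tau$, and if $\theta,\tau$ are independent and uniform then $\E[q(\theta,\theta)]=\E[q(\tau,\tau)]$, so that
\[
\bigl|\E[q(\theta,\theta)]-\E[q(\theta,\tau)]\bigr|\le0.02+2K2^{C-T}.
\]

When $\theta$ is uniform, then given $x$ and the matchings, each edge survives independently with probability $1/2$. Hence the sets $G^{(i)}$ are independent of each other and of $x$. By Hoeffding's inequality, all of them have at least $\alpha n$ edges except with probability $Ke^{-\alpha n/6}=o(1)$. Conditioned on this event, the picked sets are independent uniform matchings with $\alpha n$ edges, and they are independent of $x$.

If the signs are taken from $\theta$ itself, then each picked edge $e$ has sign $x_e$, which is the yes case. If they are taken from the independent pattern $\tau$, then they are independent and uniform, which is the no case. So the advantage of $\Pi$ is at most $0.02+2K2^{C-T}+o(1)$. An advantage of $0.1$ therefore requires $C\ge T-\log_2K-O(1)$. This is $\Omega(n^{1/3}K^{-5/3})$, because $K\le n^{1/6}$ gives $T=\Omega(n^{1/18})$.
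\end{proof}

\end{document}
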